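\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\La}{\Delta^{\alpha/2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A characterization of classical fractional caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35S16, 35C15, 35B65, 60J50}
\keywords{fractional Laplacian, caloric function, classical solution, parabolic Martin kernel, Kato condition}

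\begin{abstract}
We give a necessary and sufficient condition on the boundary and exterior data for a nonnegative caloric function of the fractional Laplacian to be a classical solution, in an arbitrary bounded open set. Dini continuity of the data in time, previously known to suffice in Lipschitz sets, turns out to suffice in every bounded open set and to be optimal in that class. In Lipschitz sets the boundary data need no continuity at all, and in $C^{1,1}$ sets the optimal integrability in time is $L^{2,1}$. We also extend the parabolic Martin representation to all bounded open sets.
\end{abstract}
\maketitle

\section{Introduction}
Fix $d\ge2$, $\alpha\in(0,2)$ and $T\in(0,\infty)$, and put $I=(0,T)$. The fractional Laplacian is
\[
\La u(x)=\lim_{\eps\to0^+}\int_{|y|>\eps}(u(x+y)-u(x))\nu(y)\,dy,\qquad \nu(y)=c_{d,\alpha}|y|^{-d-\alpha}.
\]
Our aim is to decide from the data whether a solution of
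\begin{equation}\label{eq:FHE}
\begin{cases}\partial_tu=\La u&\text{in }I\times D,\\ u=g&\text{in }I\times D^c,\end{cases}
\end{equation}
is classical. Unless stated otherwise, $D\subset\R^d$ is an arbitrary nonempty bounded open set. Let $X_s$ be the isotropic $\alpha$-stable process, and let $\dot X_s=(t-s,X_s)$ under $\mP^{(t,x)}$. For either process, $\tau_G$ is the infimum of the times $s>0$ at which it is outside $G$. We write $\cL=L^1(\R^d,1\wedge\nu)$.

\begin{definition}
Let $u\colon I\times\R^d\to\R$ be Borel.
\begin{enumerate}
\item $u$ is \emph{caloric} if $u(t,x)=\mE^{(t,x)}u(\dot X_{\tau_G})$, with absolute convergence, whenever $G\Subset I\times D$ is open and $(t,x)\in\overline G$.
\item $u$ is a \emph{distributional solution} if $u\in L^1_\loc(I,\cL)$ and $\iint u\,(\partial_t+\La)\phi=0$ for all $\phi\in C_c^\infty(I\times D)$.
\item $u$ is a \emph{classical solution} if $u\in C(I,\cL)$, the functions $u,\partial_tu,\nabla_xu,D_x^2u$ are continuous in $I\times D$, and $\partial_tu=\La u$ at every point of $I\times D$.
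\end{enumerate}
\end{definition}

These are the notions of Rutkowski \cite{R}, except that we allow sign changes and impose nothing at $t=0$, since the initial data do not affect our question.

A nonnegative caloric function has, besides $g$, a singular boundary datum $\mu$. To describe it, let $p^D_t$ and $P_t^D$ be the Dirichlet heat kernel and semigroup, and put
\[
S_t(y)=\mP^y(\tau_D>t),\qquad \rho(z)=\int_DS_1(y)\nu(y-z)\,dy,\quad z\in D^c.
\]
The weight $\rho$ is comparable to the Poisson kernel $P_D(x_0,\cdot)$, where $x_0\in D$ is fixed. The set $\partial_MD=\{\rho=\infty\}\subset\partial D$ consists of the \emph{accessible} points of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. It has Lebesgue measure zero, and it equals $\partial D$ for Lipschitz $D$. For $t>0$ and $x\in D$ let
\begin{equation}\label{eq:eta}
\eta_{t,z}(x)=\begin{cases}\displaystyle\lim_{D\ni y\to z}\frac{p_t^D(x,y)}{S_1(y)},&z\in\partial_MD,\\[8pt]
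\displaystyle\frac1{\rho(z)}\int_Dp_t^D(x,y)\nu(y-z)\,dy,&z\in D^c\setminus\partial_MD.\end{cases}
\end{equation}
Given $g\ge0$ and a measure $\mu\geq0$ on $I\times\partial_MD$, we combine them into a measure on $I\times D^c$:
\[
\sigma(ds\,dz)=\rho(z)g(s,z)\,ds\,dz+\mu(ds\,dz).
\]

\begin{theorem}\label{th:repr}
The limit in \eqref{eq:eta} exists. If $u\ge0$ is caloric and equals $g$ on $I\times D^c$, then there is a unique $\mu$ such that $\sigma(K\times D^c)<\infty$ for compact $K\subset I$ and
\begin{equation}\label{eq:repr}
u(t,x)=P^D_{t-t_0}u(t_0)(x)+\int_{[t_0,t)\times D^c}\eta_{t-s,z}(x)\,\sigma(ds\,dz),\qquad 0<t_0<t<T,\ x\in D.
\end{equation}
Conversely, every pair $(g,\mu)$ for which $\sigma$ is finite arises from a nonnegative caloric function.
\end{theorem}

For Lipschitz sets the representation is due to Armstrong, Bogdan and Rutkowski \cite{ABR}; see Chan, G\'omez-Castro and V\'azquez \cite{CGV} for $C^{1,1}$ sets. By uniqueness and the semigroup property, our $\mu$ agrees for positive times with the boundary datum of \cite{ABR,R}. For second order operators, Murata \cite{M} and Mendez-Hernandez and Murata \cite{MM} derived parabolic representations from the elliptic Martin boundary. We follow that idea, with \cite{BKK} as the elliptic input.

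Theorem~1.3 of \cite{R} states that $u$ is classical if $D$ is Lipschitz and $g$, $\mu$ are Dini continuous in time, and it is suggested there that the hypotheses might be relaxed slightly. Our main result gives the exact condition, for every $D$. Let
\[
\theta(t,z)=\int_D\eta_{t,z}(x)\,dx,\qquad \cK_h(t)=\int_{[t-h,t)\times D^c}\theta(t-s,z)\,\sigma(ds\,dz),
\]
and consider the conditions
\begin{gather}
g\in C(I,L^1(D^c,1\wedge\nu)),\tag{C1}\label{C1}\\
\lim_{h\to0^+}\sup_{t\in K}\cK_h(t)=0\quad\text{for every compact }K\subset I.\tag{C2}\label{C2}
\end{gather}
We call $D$ \emph{fat} if it satisfies the interior corkscrew condition (Definition~\ref{def:fat}). Lipschitz sets are fat.

\begin{theorem}\label{th:main}
Let $D$ be bounded and open, and let $u\ge0$ be caloric with data $(g,\mu)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is a classical solution;
\item[(b)] \eqref{C1} and \eqref{C2} hold;
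\item[(c)] \eqref{C1} holds, and $t\mapsto\La u(t,x)$ is finite and continuous on $I$ for some $x\in D$.
\end{enumerate}
If $D$ is fat, they are also equivalent to:
\begin{enumerate}
\item[(d)] \eqref{C1} holds, and $u(\cdot,x)\in C^1(I)$ for some $x\in D$.
\end{enumerate}
\end{theorem}

By (c) and (d), the necessity of the Kato-type condition \eqref{C2} is not merely a consequence of requiring $u\in C(I,\cL)$ in the definition. Sharp estimates of $\theta$ in fat sets are given in Lemma~\ref{lem:fat}. In the next statement, $\delta(z)=\dist(z,\partial D)$, and Dini continuity means having a modulus of continuity $\omega$ with $\int_0^1\omega(r)r^{-1}dr<\infty$.

\begin{corollary}\label{cor}
Let $u\ge0$ be caloric with data $(g,\mu)$.
\begin{enumerate}
\item Let $D$ be any bounded open set and $\mu=\mu_s(dz)\,ds$. If $s\mapsto g(s)$ is locally Dini continuous in $L^1(D^c,P_D(x_0,\cdot))$ and $s\mapsto\mu_s$ is locally Dini continuous in total variation, then $u$ is classical.
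\item Part (1) is optimal. There is a bounded open set $D$ such that, for every concave modulus $\omega$ with $\int_0^1\omega(r)r^{-1}dr=\infty$, some caloric $u\ge0$ satisfies $g=0$, $\|\mu_s-\mu_t\|\le2\omega(|s-t|)$, and $\partial_tu(t_*,\cdot)\equiv+\infty$ in $D$ at some time $t_*$.
\item If $D$ is fat, there is $\gamma\in(0,1)$ such that $u$ is classical whenever \eqref{C1} holds and, for some $\beta>\gamma$, $\sigma([t-h,t]\times D^c)=O(h^\beta)$ as $h\to0^+$, locally uniformly in $t$. This bound holds if the time marginal of $\sigma$ has a density in $L^p_\loc(I)$ with $p>1/(1-\gamma)$.
\item If $D$ is $C^{1,1}$, then $u$ is classical if and only if \eqref{C1} holds and
\[
\int_{t-h}^t\int_{D^c\cap\{\delta\le1\}}\frac{g(s,z)\,dz\,ds}{\delta(z)^{\alpha/2}\sqrt{t-s+\delta(z)^\alpha}}+\int_{[t-h,t)}\frac{\mu(ds\times\partial D)}{\sqrt{t-s}}\longrightarrow0
\]
as $h\to0^+$, locally uniformly in $t$. Under \eqref{C1}, it suffices that the time marginal of $\sigma$ has a density in the Lorentz space $L^{2,1}_\loc(I)$. No larger Lorentz space $L^{2,q}_\loc(I)$, $q>1$, suffices.
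\end{enumerate}
\end{corollary}

Thus in Lipschitz sets ``Dini continuous'' in \cite[Theorem~1.3]{R} may be replaced by ``continuous'' for $g$ and by ``locally bounded'' for $\mu$. In $C^{1,1}$ sets even the middle-thirds Cantor measure in time gives a classical solution, because $\log2/\log3>1/2$. The set in part (2) has infinitely many components.

Recent interior results take a global norm of the solution as a hypothesis. B\"ogelein, Liao and Stanko \cite{BLS} prove continuity of $\nabla_xu$ when the tail is integrable in time. H\"older continuity of $\partial_tu$ under H\"older assumptions in time is obtained by Chang-Lara and Kriventsov \cite{CK} and by Dipierro, Savin, Valdinoci and Villa \cite{DSVV}. For a range of fractional $p$-Laplacians, Giovagnoli, Jesus and Silvestre \cite[Proposition~10.1]{GJS} deduce continuity of $\partial_tu$ from continuity of $u$ in the tail space. We claim no novelty for that last principle, which also appears in Theorem~\ref{th:equiv} below. The difficulty in Theorem~\ref{th:main} is that the tail includes the mass of $u$ near $\partial D$, which is not prescribed and may be infinite at some times. We note that the exponent $2$ in time is also the threshold in the boundary regularity theory of Svinger and Weidner \cite{SW}.

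Our interior tool is the following statement, whose first part was proved for nonnegative functions in \cite{R}.

\begin{theorem}\label{th:equiv}
Let $D$ be open, possibly unbounded, and let $u$ be real-valued. Then $u$ is a distributional solution if and only if it becomes caloric after a change on a null subset of $I\times D$. Every caloric function belongs to $W^{1,1}_\loc(I,C^k(\overline V))$ for all $k$ and all balls $V\Subset D$, and is continuous in $I\times D$. It is classical if and only if it belongs to $C(I,\cL)$.
\end{theorem}

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:kernels} studies $\eta$ and $\theta$. Theorems~\ref{th:equiv} and \ref{th:repr} are proved in Sections~\ref{sec:equiv} and \ref{sec:repr}, and Theorem~\ref{th:main} and Corollary~\ref{cor} in Section~\ref{sec:classical}.

\section{Preliminaries}\label{sec:prelim}
Constants in $\lesssim$ and $\approx$ may depend on $d,\alpha,D,x_0$, unless we say otherwise. We let $p_t$ be the free heat kernel and
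\[
G_D(x,y)=\int_0^\infty p_t^D(x,y)\,dt,\qquad P_D(x,z)=\int_DG_D(x,y)\nu(y-z)\,dy,\qquad s_D(x)=\mE^x\tau_D .
\]
We use the same letters for the integral operators, and set $G_Df$ and $s_D$ equal to zero outside $D$. Recall that $G_D(x,y)\lesssim|x-y|^{\alpha-d}$ and $s_{B(0,r)}(x)=c(r^2-|x|^2)^{\alpha/2}$.

For a stopping time $\tau$ and $f\ge0$ with $f(s,y,y)=0$, the L\'evy system formula \cite{BRSW} reads
\begin{equation}\label{eq:LS}
\mE^x\sum_{0<s\le\tau}f(s,X_{s-},X_s)=\mE^x\int_0^\tau\int_{\R^d}f(s,X_s,z)\nu(z-X_s)\,dz\,ds.
\end{equation}
It gives the law of an exit by a jump (the Ikeda--Watanabe formula). The exit from a ball is almost surely of this kind. For open $U\subset\R^d$ and $\phi\in C_c^\infty(\R\times U)$, Dynkin's formula gives
\begin{equation}\label{eq:test}
\int_0^\infty\int_Up_r^U(y,x)(\partial_t+\La)\phi(s+r,x)\,dx\,dr=-\phi(s,y),\qquad y\in U.
\end{equation}

Since $p_t^D\le p_t(0)$ and $|D|<\infty$, there is an orthonormal basis $(\varphi_k)$ of $L^2(D)$ with $P_t^D\varphi_k=e^{-\lambda_kt}\varphi_k$ and $\lambda_k>0$. For every $t>0$ we have $\sum e^{-\lambda_kt}<\infty$ and $\|\varphi_k\|_\infty\le C_te^{\lambda_kt}$. Hence the expansions of $p_t^D$ and of $q_t=-\partial_tp_t^D$ converge uniformly for $t$ bounded away from $0$, and
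\begin{equation}\label{eq:q}
p_t^D(x,y)=\int_Dq_t(x,v)G_D(v,y)\,dv,\qquad q_t(x,v)=\sum_k\lambda_ke^{-\lambda_kt}\varphi_k(x)\varphi_k(v).
\end{equation}
A function $f\in L^1(D)$ is determined by the numbers $\int f\varphi_k$, because $P_t^Df\to f$ in $L^1(D)$ as $t\to0^+$.

The next two lemmas are standard. We include the short proofs.

\begin{lemma}\label{lem:comp}
On $D$ we have $S_1\approx s_D\lesssim G_D(x_0,\cdot)$ and $S_t\lesssim S_1/t$. Outside any fixed neighborhood of $x_0$ we have $G_D(x_0,\cdot)\lesssim s_D$. Consequently $\rho\approx P_D(x_0,\cdot)\gtrsim1\wedge\nu$ on $D^c$.
\end{lemma}
\begin{proof}
Let $B\subset D$ be a closed ball, $U=D\setminus B$ and $\pi(y)=\mP^y(X_{\tau_U}\in B)$. By \eqref{eq:LS}, $\pi\gtrsim s_U$ on $U$. The strong Markov property gives, on $U$,
\[
s_D\le s_U+\|s_D\|_\infty\pi\lesssim\pi,\qquad S_1\ge\pi\inf_BS_1,\qquad G_D(x_0,\cdot)\ge\pi\inf_BG_D(x_0,\cdot).
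\]
Both infima are positive and $s_D$ is bounded, so $s_D\lesssim S_1$ and $s_D\lesssim G_D(x_0,\cdot)$ on $D$. Markov's inequality gives $S_t\le s_D/t$. If $B(x_0,2r)\subset D$ and $|y-x_0|>2r$, then $G_D(x_0,y)\lesssim\int_{B(x_0,r)}G_D(x,y)\,dx\le s_D(y)$ by Harnack's inequality. The last assertion follows by integration against $\nu(\cdot-z)$.
\end{proof}

Since $\int_{D^c}P_D(x_0,z)\,dz\le1$, the set $\partial_MD$ is Lebesgue null. For $z\in D^c$ and $r\ge0$ put
\[
\Lambda(r,z)=\int_{D\setminus B(z,r)}s_D(y)\nu(y-z)\,dy,\qquad\text{so that}\quad\Lambda(0,z)\approx\rho(z).
\]

\begin{lemma}\label{lem:fact}
Let $z\in D^c$, $r>0$, $U=D\cap B(z,2r)$ and $y\in D\cap B(z,r)$. With constants depending only on $d$ and $\alpha$,
\[
\mP^y(X_{\tau_U}\in D)\lesssim r^{-\alpha}s_U(y),\qquad s_D(y)\approx s_U(y)(1+\Lambda(r,z)).
\]
\end{lemma}
\begin{proof}
Let $f\ge0$ vanish on $B(z,2r)$ and let $h=f+\one_UP_Uf$. The factorization \cite[Lemma~7]{BKK}, after scaling, states that
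\[
h(y)\approx s_U(y)\int_{|v-z|\ge r}h(v)\nu(v-z)\,dv.
\]
For $f=\one_{D\setminus U}$ we have $h\le1$, which gives the first bound. For $f=s_D\one_{D\setminus U}$ we have $h=s_D-s_U$. The second bound follows, because $s_U\lesssim r^\alpha$ implies $\int_{|v-z|\ge r}s_U(v)\nu(v-z)\,dv\lesssim1$.
\end{proof}

In \cite{BKK}, $Q\in\partial D$ is called accessible if $\int s_{D\cap B(Q,1)}(y)\nu(y-Q)\,dy=\infty$. By the two lemmas, this means $\rho(Q)=\infty$. We will use \cite[Theorems~2 and 3]{BKK} in the following form. The limit $M_D(x,Q)=\lim_{D\ni y\to Q}G_D(x,y)/G_D(x_0,y)$ exists for $Q\in\partial D$. If $h\ge0$ satisfies $h(x)=\mE^xh(X_{\tau_U})<\infty$ for all open $U\Subset D$ and $x\in U$, then there is a unique finite measure $m\ge0$ on $\partial_MD$ such that
\begin{equation}\label{eq:martin}
h(x)=\int_{D^c}P_D(x,z)h(z)\,dz+\int_{\partial_MD}M_D(x,Q)\,m(dQ),\qquad x\in D.
\end{equation}
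The last integral is continuous in $x\in D$ for every finite $m$.

\begin{lemma}\label{lem:pt}
For every $j\ge0$, multi-index $\beta$ and $\eps>0$ there is $C$ such that $|\partial_t^j\partial_x^\beta p_t(x)|\le C|x|^{-d-\alpha}$ for $0<t\le1$ and $|x|\ge\eps$.
\end{lemma}
\begin{proof}
Away from the origin, $\partial_t^j\partial_x^\beta p_t$ is the inverse Fourier transform of $a(\xi)=(i\xi)^\beta\partial_t^j(e^{-t|\xi|^\alpha}-1)$. With $n=|\beta|+(j+1)\alpha$, the derivatives of $a$ of order $k$ are $O(|\xi|^{-k}(|\xi|^\alpha+|\xi|^n))$, uniformly in $t\le1$. Integration by parts bounds the contribution of the smooth dyadic piece $|\xi|\approx2^l$ by $C_k2^{ld}(2^{l\alpha}+2^{ln})(1+2^l|x|)^{-k}$. For $k>d+n$, the sum over $l\in\mathbb Z$ is at most $C(|x|^{-d-\alpha}+|x|^{-d-n})$.
\end{proof}

\section{Existence and estimates of the kernels}\label{sec:kernels}

\begin{lemma}\label{lem:eta}
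For $Q\in\partial_MD$ the limit in \eqref{eq:eta} and the limit $c(Q)=\lim_{y\to Q}S_1(y)/G_D(x_0,y)$ exist, and $c(Q)\approx1$. Let $N(x,Q)=M_D(x,Q)/c(Q)$, and let $N(x,z)=P_D(x,z)/\rho(z)$ for $z\in D^c\setminus\partial_MD$. Then, for all $z\in D^c$,
\begin{gather}
\eta_{t,z}=\sum_ke^{-\lambda_kt}e_k(z)\varphi_k,\qquad\text{where }e_k(z)=\lambda_k\int_DN(v,z)\varphi_k(v)\,dv,\label{eq:series}\\
P_s^D\eta_{t,z}=\eta_{t+s,z},\qquad \int_0^\infty\theta(t,z)\,dt=\|N(\cdot,z)\|_{L^1(D)}\lesssim1,\qquad\theta(t,z)\lesssim1/t.\label{eq:theta}
\end{gather}
The function $\theta(\cdot,z)$ is continuous and nonincreasing, and $\theta(1,z)=1$. For $Q\in\partial_MD$ we have $\theta(t,Q)=\lim_{y\to Q}S_t(y)/S_1(y)$ and $\|N(\cdot,Q)\|_{L^1(D)}=\lim_{y\to Q}s_D(y)/S_1(y)$.
\end{lemma}
\begin{proof}
Let $Q\in\partial_MD$, $U=D\cap B(Q,2r)$ and $y\in D\cap B(Q,r)$. For Borel $A\subset D$ we have $\|G_D\one_A\|_\infty\lesssim|A|^{\alpha/d}$. By the strong Markov property and Lemmas~\ref{lem:comp} and \ref{lem:fact},
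\[
\int_A\frac{G_D(v,y)}{G_D(x_0,y)}\,dv\lesssim\frac{s_U(y)+|A|^{\alpha/d}\,\mP^y(X_{\tau_U}\in D)}{s_D(y)}\lesssim\frac{1+r^{-\alpha}|A|^{\alpha/d}}{1+\Lambda(r,Q)}.
\]
Accessibility means that $\Lambda(r,Q)\to\infty$ as $r\to0^+$. So the functions $G_D(\cdot,y)/G_D(x_0,y)$ are uniformly integrable along every sequence $y\to Q$, and they converge to $M_D(\cdot,Q)$ in $L^1(D)$.

By \eqref{eq:q}, $S_1$ is the Green potential of a bounded function. Hence $c(Q)$ exists, and $c(Q)\approx1$ by Lemma~\ref{lem:comp}. Thus $G_D(\cdot,y)/S_1(y)\to N(\cdot,Q)$ in $L^1(D)$. By \eqref{eq:q} again, the limit in \eqref{eq:eta} exists uniformly in $x$, and
\[
\eta_{t,z}(x)=\int_Dq_t(x,v)N(v,z)\,dv
\]
for $z=Q$. The two limit formulas at the end of the lemma follow. For $z\notin\partial_MD$, the last display follows from \eqref{eq:q} and Fubini's theorem, and we have
\begin{equation}\label{eq:thetaext}
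\theta(t,z)=\frac1{\rho(z)}\int_DS_t(y)\nu(y-z)\,dy,\qquad\|N(\cdot,z)\|_{L^1(D)}=\frac{\Lambda(0,z)}{\rho(z)}.
\end{equation}
In both cases Lemma~\ref{lem:comp} gives $\|N(\cdot,z)\|_{L^1(D)}\lesssim1$ and $\theta(t,z)\lesssim1/t$. Monotonicity and $\theta(1,z)=1$ are clear. The expansion of $q_t$ gives \eqref{eq:series}. This yields the continuity of $\theta$, the semigroup identity, and $\int_t^\infty\eta_{s,z}\,ds=P_t^DN(\cdot,z)$. Integrating the last identity over $D$ and letting $t\to0^+$ completes the proof of \eqref{eq:theta}.
\end{proof}

\begin{definition}\label{def:fat}
$D$ is \emph{fat} if there are $r_1\in(0,1]$ and $\ell>4$ such that, for all $z\in D^c$ and $r>0$ with $\delta(z)\le r\le r_1$, some ball $B(A_r(z),4r)$ is contained in $D\cap B(z,\ell r)$.
\end{definition}

The next proof adapts arguments for the growth of harmonic functions \cite{B} and for survival probabilities \cite{BGR}. See \cite{ABR} for related bounds in Lipschitz sets.

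\begin{lemma}\label{lem:fat}
Let $D$ be fat. Then $\partial_MD=\partial D$. For $0<t\le1$, $z\in D^c$ and $r=t^{1/\alpha}\vee\delta(z)$,
\begin{equation}\label{eq:sharp}
\theta(t,z)\approx\begin{cases}1/s_D(A_r(z)),&r\le r_1,\\1,&r>r_1.\end{cases}
\end{equation}
Moreover, there is $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:scaling}
\theta(s,z)\lesssim(t/s)^\gamma\,\theta(t,z),\qquad0<s\le t\le1,\ z\in D^c.
\end{equation}
\end{lemma}
\begin{proof}
Write $\Lambda(r)=\Lambda(r,z)$. Let $\delta(z)\le r\le r_1$, $A=A_r(z)$ and $B'=B(A,2r)$. Since $z\notin D$, we have $B'\subset B(z,\ell r)\setminus B(z,2r)$. Lemma~\ref{lem:fact} with radius $\ell r$ gives $s_D\lesssim r^\alpha(1+\Lambda(\ell r))$ on $B(z,\ell r)$, and the reverse inequality on $B'$. Integrating over $B(z,\ell r)\setminus B(z,r)$, we get
\[
\Lambda(r)-\Lambda(\ell r)\approx1+\Lambda(\ell r)\approx r^{-\alpha}s_D(A).
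\]
Therefore $\Lambda(r)\approx1+\Lambda(r)\approx r^{-\alpha}s_D(A)$, and $1+\Lambda(r)\ge(1+c)(1+\Lambda(\ell r))$ with $c>0$. By iteration, there is $\eps\in(0,\alpha)$ such that
\begin{equation}\label{eq:growth}
\Lambda(r)\gtrsim(R/r)^\eps\Lambda(R),\qquad\delta(z)\le r\le R\le r_1.
\end{equation}
In particular, every boundary point is accessible.

Let $U=D\cap B(z,2r)$ and $y\in D\cap B(z,r)$. By scaling, $S_{r^\alpha}\gtrsim1$ on $B'$. Hence, by \eqref{eq:LS} and Lemma~\ref{lem:fact},
\[
r^{-\alpha}s_U(y)\lesssim\mP^y(X_{\tau_U}\in B')\lesssim S_{r^\alpha}(y)\le\mP^y(\tau_U>r^\alpha)+\mP^y(X_{\tau_U}\in D)\lesssim r^{-\alpha}s_U(y).
\]
So $S_{r^\alpha}(y)\approx s_D(y)/(r^\alpha\Lambda(r))$. If $z\in\partial D$, we let $y\to z$ and obtain
\begin{equation}\label{eq:thetaL}
\theta(r^\alpha,z)\approx\frac1{r^\alpha\Lambda(r)}\approx\frac1{s_D(A)}.
\end{equation}
If $z\notin\overline D$, we split the integral in \eqref{eq:thetaext} at $|y-z|=r$. The outer part is comparable to $r^{-\alpha}$, the lower bound coming from $B'$. Thus
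\[
\rho(z)\theta(r^\alpha,z)\approx\frac{\Lambda(0)-\Lambda(r)}{r^\alpha\Lambda(r)}+\frac1{r^\alpha}=\frac{\Lambda(0)}{r^\alpha\Lambda(r)},
\]
which is again \eqref{eq:thetaL}.

If $t^{1/\alpha}<\delta=\delta(z)\le r_1$, then $\Lambda(0)=\Lambda(\delta)$ and
\[
\theta(\delta^\alpha,z)\le\theta(t,z)\le\frac1{\rho(z)}\int_D\nu(y-z)\,dy\lesssim\frac1{\delta^\alpha\Lambda(\delta)}\approx\theta(\delta^\alpha,z).
\]
If $\delta(z)>r_1$, then $\rho(z)^{-1}\int_D\nu(y-z)\,dy\lesssim1$. If $t^{1/\alpha}>r_1$, we use $\theta\lesssim1/t$. Since $\theta(t,z)\ge1$ for $t\le1$, this proves \eqref{eq:sharp}. Finally, \eqref{eq:sharp}, \eqref{eq:growth} and \eqref{eq:thetaL} give \eqref{eq:scaling} with $\gamma=1-\eps/\alpha$.
\end{proof}

\section{Caloric functions coincide with distributional solutions}\label{sec:equiv}
In this section $D$ is any open set. For $\eps\in(0,1)$ fix an even function $b\in C_c^\infty(B(0,\eps))$ with $0\le b\le1$ and $b=1$ near $0$. Put $\nu_\eps=(1-b)\nu$ and $D_\eps=\{x:\dist(x,D^c)>\eps\}$. We use a truncated fundamental solution, as in the classical proof of hypoellipticity.

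\begin{lemma}\label{lem:reg}
After a change on a null subset of $I\times D$, a distributional solution $u$ is continuous in $I\times D$ and belongs to $W^{1,1}_\loc(I,C^k(\overline V))$ for all $k$ and all balls $V\Subset D$. If $V\Subset D_\eps$, there is $H\in C((\eps,T),C^k(\overline V))$ such that
\begin{equation}\label{eq:dt}
\partial_tu(t)=\nu_\eps*u(t)+H(t)\quad\text{in }V,\ \text{ for a.e. }t\in(\eps,T).
\end{equation}
\end{lemma}
\begin{proof}
Let $\cX^k$ be the Banach space of $C^k$ functions whose derivatives up to order $k$ are bounded by a multiple of $w=1\wedge\nu$. Taylor's formula and $w*w\lesssim w$ show that $\La\colon\cX^{k+2}\to\cX^k$ is bounded. Convolution is a bounded bilinear map $\cX^k\times\cL\to C^k(\overline V)$.

Choose a smooth function $a$ with $a=1$ near $0$ and $a=0$ on $[\eps/2,\infty)$. Put
\[
W_s=(1-a(s)b)p_s,\qquad R_s=\partial_sW_s-\La W_s.
\]
By Lemma~\ref{lem:pt}, $W$ extends to an element of $C^2([0,1],\cX^{k+2})$. Since $p_s(x)/s\to\nu(x)$ for $x\ne0$, we have $W_0=0$ and $\partial_sW_0=\nu_\eps$. So $R\in C^1([0,\infty),\cX^k)$, $R_0=\nu_\eps$, and $R_s=0$ for $s\ge\eps/2$.

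For $\phi\in C_c^\infty((\eps,T)\times D_\eps)$, the function
\[
\Phi(t,x)=\int_0^\infty\int_{\R^d}(p_s-W_s)(y)\,\phi(t+s,x+y)\,dy\,ds
\]
belongs to $C_c^\infty(I\times D)$. By \eqref{eq:test} with $U=\R^d$ and integration by parts,
\[
(\partial_t+\La)\Phi(t,x)=-\phi(t,x)+\int_0^\eps\int_{\R^d}R_s(y)\phi(t+s,x+y)\,dy\,ds.
\]
Testing the equation with $\Phi$ gives
\[
u(t)=\int_0^\eps R_s*u(t-s)\,ds\qquad\text{a.e. in }(\eps,T)\times D_\eps.
\]
We take the right-hand side as the representative of $u$. It is continuous, so the choices for different $\eps$ agree. Writing $R_s=R_0+\int_0^s\partial_rR_r\,dr$ and using Fubini's theorem, we see that it lies in $W^{1,1}_\loc((\eps,T),C^k(\overline V))$ and satisfies \eqref{eq:dt} with $H(t)=\int_0^\eps\partial_sR_s*u(t-s)\,ds$. The function $H$ is continuous because translations are continuous in $L^1_\loc(I,\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
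Let $u$ be a distributional solution, modified as in Lemma~\ref{lem:reg}. Then $(\partial_t-\La)u$ belongs to $L^1_\loc(I,C(\overline V))$, and it vanishes as a distribution by the symmetry of $\La$. So for almost every $t$ the equation holds at all points of $D$. If $u\in C(I,\cL)$, then $\La u$ is continuous, and by \eqref{eq:dt} so is $\partial_tu$. In that case $u$ is classical. The converse is part of the definition.

We show that $u$ is caloric. Let $G\Subset I\times D$ be open, $(t,x)\in\overline G$ and $\tau=\tau_G$. Let $\chi\in C_c^\infty(D)$ equal $1$ near the spatial projection of $\overline G$. Dynkin's formula applies to time mollifications of $\chi u$, and these converge to $\chi u$ in $W^{1,1}_\loc(I,C^2_b(\R^d))$. The time component of $\dot X$ is deterministic, so we may pass to the limit:
\[
\mE^{(t,x)}(\chi u)(\dot X_\tau)=u(t,x)+\mE^{(t,x)}\int_0^\tau(\La-\partial_t)(\chi u)(\dot X_s)\,ds.
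\]
Up to time $\tau$, the process can reach $\{\chi\ne1\}$ only by a jump at time $\tau$. Hence \eqref{eq:LS} gives
\[
\mE^{(t,x)}((1-\chi)u)(\dot X_\tau)=\mE^{(t,x)}\int_0^\tau\La((1-\chi)u)(\dot X_s)\,ds,
\]
with absolute convergence since $u\in L^1_\loc(I,\cL)$. The sum of the two identities is the mean value property. We note for later use that the same splitting gives
\begin{equation}\label{eq:dynkin}
v(x)=\mE^xv(X_{\tau_U})-G_U\La v(x),\qquad v\in\cL\cap C^2(D),\ x\in U\Subset D.
\end{equation}

Conversely, let $u$ be caloric, let $B\Subset D$ be a ball, and let $0<t_0<t_1<T$. For $t>t_0$ and $x\in B$, the mean value property on $(t_0,t)\times B$ reads
\begin{equation}\label{eq:ball}
u(t,x)=P^B_{t-t_0}u(t_0)(x)+\int_{t_0}^tP^B_{t-s}f(s)(x)\,ds,\qquad f(s,y)=\int_{B^c}u(s,z)\nu(y-z)\,dz.
\end{equation}
For fixed $x$, and $r$ in a compact subset of $(0,\infty)$, we have $p_r^B(x,y)\ge c\,s_B(y)$ by \cite{CKS}. So absolute convergence at a time $t>t_1$ yields
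\begin{equation}\label{eq:abs}
\int_B|u(t_0)|s_B+\int_{t_0}^{t_1}\int_B\int_{B^c}|u(s,z)|\nu(y-z)s_B(y)\,dz\,dy\,ds<\infty.
\end{equation}
Applying this to two disjoint balls, we get $u\in L^1_\loc(I,\cL)$.

Let $\phi\in C_c^\infty((t_0,t_1)\times B)$. Multiply \eqref{eq:ball} by $(\partial_t+\La)\phi$ and integrate over $(t_0,t_1)\times B$. Fubini's theorem applies by \eqref{eq:abs}, and \eqref{eq:test} gives
\[
\int_I\int_Bu\,(\partial_t+\La)\phi=-\int_I\int_Bf\phi=-\int_I\int_{B^c}u\,\La\phi.
\]
By a partition of unity, $u$ is a distributional solution. Let $\tilde u$ be its representative from Lemma~\ref{lem:reg}. Both $u$ and $\tilde u$ satisfy \eqref{eq:ball}. Choosing $t_0$ with $u(t_0)=\tilde u(t_0)$ a.e., we conclude that $u=\tilde u$ everywhere.
\end{proof}

\section{Caloric functions are integrals of their data}\label{sec:repr}
From now on $D$ is again bounded. We first note that every caloric $u\ge0$ satisfies
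\begin{equation}\label{eq:exc}
\lim_{h\to0^+}P_h^Du(t-h)(x)=u(t,x),\qquad(t,x)\in I\times D.
\end{equation}
Indeed, the mean value property on $(t-h,t)\times U$, with $U\uparrow D$, gives $P_h^Du(t-h)(x)\le u(t,x)$. The lower limit is at least $u(t,x)$ because $u$ is continuous at $(t,x)$.

\begin{proof}[Proof of Theorem~\ref{th:repr}]
The limit in \eqref{eq:eta} exists by Lemma~\ref{lem:eta}. Let $u\ge0$ be caloric.

\textbf{Step 1.} \emph{Construction of $\mu$.} For $\psi\in C_c^\infty(I)$ put $u_\psi=\int_I\psi(t)u(t)\,dt$. By Theorem~\ref{th:equiv}, $u_\psi\in\cL\cap C^\infty(D)$ and $\La u_\psi=-u_{\psi'}$ in $D$. The function $u_{\psi'}$ is integrable and locally bounded in $D$, so $G_D|u_{\psi'}|$ is finite in $D$.

Let $\psi\ge0$ and $h=u_\psi-G_Du_{\psi'}$. By \eqref{eq:dynkin}, for $x\in U\Subset D$,
\[
u_\psi(x)-G_Uu_{\psi'}(x)=\mE^xu_\psi(X_{\tau_U})\ge0.
\]
Letting $U\uparrow D$ shows that $h\ge0$. Subtracting the identity $G_Du_{\psi'}(x)-G_Uu_{\psi'}(x)=\mE^xG_Du_{\psi'}(X_{\tau_U})$ shows that $h(x)=\mE^xh(X_{\tau_U})$.

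So \eqref{eq:martin} holds with a unique measure $m_\psi$. By uniqueness, $\psi\mapsto m_\psi$ is additive and positively homogeneous. Thus $(\psi,\chi)\mapsto\int\chi(Q)c(Q)\,m_\psi(dQ)$ extends to a positive bilinear form on $C_c^\infty(I)\times C(\partial D)$. Such a form is given by a Radon measure $\mu$ on $I\times\partial D$. This measure is carried by $I\times\partial_MD$, since every $m_\psi$ is carried by $\partial_MD$. Now \eqref{eq:martin} becomes
\begin{equation}\label{eq:avg}
u_\psi(x)-G_Du_{\psi'}(x)=\int\psi(s)N(x,z)\,\sigma(ds\,dz),\qquad x\in D.
\end{equation}
Since $N(x_0,\cdot)\approx1$, we get $\sigma(K\times D^c)<\infty$ for compact $K\subset I$. By linearity, \eqref{eq:avg} holds for all $\psi\in C_c^\infty(I)$.

\textbf{Step 2.} \emph{The formula holds almost everywhere.} Let $a_k(t)=\int_Du(t)\varphi_k$. Integrating \eqref{eq:avg} against $\lambda_k\varphi_k$ gives
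\begin{equation}\label{eq:ode}
a_k'+\lambda_ka_k=\int_{D^c}e_k(z)\,\sigma(\,\cdot\,,dz)\quad\text{in }\mathcal D'(I).
\end{equation}
So there is a set $I'\subset I$ of full measure, on which $u(t)\in L^1(D)$, such that for all $k$ and all $t_0<t$ in $I'$,
\[
a_k(t)=e^{-\lambda_k(t-t_0)}a_k(t_0)+\int_{[t_0,t)\times D^c}e^{-\lambda_k(t-s)}e_k(z)\,\sigma(ds\,dz).
\]
Fix $t_0\in I'$ and let $\tilde u$ be the right-hand side of \eqref{eq:repr}. By \eqref{eq:theta}, $\tilde u(t)\in L^1(D)$ for almost every $t>t_0$. By \eqref{eq:series}, its coefficients are $a_k(t)$. Hence $u(t)=\tilde u(t)$ in $L^1(D)$ for almost every $t>t_0$.

\textbf{Step 3.} \emph{The formula holds everywhere.} For any $t>t_0$ and $x\in D$, the semigroup identity in \eqref{eq:theta} gives
\begin{equation}\label{eq:shift}
P_h^D\tilde u(t-h)(x)=P^D_{t-t_0}u(t_0)(x)+\int_{[t_0,t-h)\times D^c}\eta_{t-s,z}(x)\,\sigma(ds\,dz).
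\end{equation}
This increases to $\tilde u(t,x)$ as $h\downarrow0$. Let $h\downarrow0$ along values for which $u(t-h)=\tilde u(t-h)$ a.e. By \eqref{eq:exc}, $u(t,x)=\tilde u(t,x)$. Subtracting \eqref{eq:shift} from \eqref{eq:repr} then proves \eqref{eq:repr} with any later initial time $t-h$ in place of $t_0$. As $t_0\in I'$ can be arbitrarily small, \eqref{eq:repr} holds in full.

\textbf{Step 4.} \emph{Uniqueness.} Any $\mu$ satisfying \eqref{eq:repr} also satisfies \eqref{eq:ode}, by \eqref{eq:series}. Hence it satisfies \eqref{eq:avg} for almost every $x$. This determines the Martin integral in \eqref{eq:avg} almost everywhere, and so everywhere by continuity. Uniqueness in \eqref{eq:martin} now determines $\int\psi(s)\,\mu(ds,\cdot)$ for every $\psi\ge0$, and hence $\mu$.

\textbf{Step 5.} \emph{The converse.} Let $\sigma$ be finite. Put $u=g$ on $I\times D^c$ and
\[
u(t,x)=\int_{(0,t)\times D^c}\eta_{t-s,z}(x)\,\sigma(ds\,dz),\qquad x\in D.
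\]
By \eqref{eq:theta} and Lemma~\ref{lem:comp}, $u\in L^1(I,\cL)$. For $\phi\in C_c^\infty(I\times D)$ we claim that
\[
\int_0^\infty\int_D\eta_{r,z}(x)(\partial_t+\La)\phi(s+r,x)\,dx\,dr=-\frac{\La\phi(s,z)}{\rho(z)},
\]
where the right-hand side is $0$ on $\partial_MD$. For $z\notin\partial_MD$, integrate \eqref{eq:test}, with $U=D$, against $\nu(y-z)\,dy/\rho(z)$. For $z\in\partial_MD$, divide \eqref{eq:test} by $S_1(y)$ and let $y\to z$. Here $p_r^D(x,y)/S_1(y)\to\eta_{r,z}(x)$ in $L^1(dr\,dx)$ by Scheff\'e's lemma, because the total masses $s_D(y)/S_1(y)$ converge to $\int_0^\infty\theta(r,z)\,dr$ by Lemma~\ref{lem:eta}.

Integrating the claim against $\sigma$ shows that $u$ is a distributional solution. By Theorem~\ref{th:equiv} it equals a nonnegative caloric function almost everywhere in $I\times D$, and by the argument of Step~3 everywhere. The semigroup identity gives \eqref{eq:repr} with the prescribed $\sigma$.
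\end{proof}

\section{When caloric functions are classical solutions}\label{sec:classical}
Let $u\ge0$ be caloric and put $F(t)=\int_Du(t,x)\,dx\in[0,\infty]$. By \eqref{eq:repr} and Tonelli's theorem, for all $t>t_0$,
\begin{equation}\label{eq:mass}
F(t)=\int_Du(t_0,y)S_{t-t_0}(y)\,dy+\int_{[t_0,t)\times D^c}\theta(t-s,z)\,\sigma(ds\,dz).
\end{equation}
We treat this formula by the argument familiar from potentials of Kato class measures, cf.\ \cite{CZ}.

\begin{lemma}\label{lem:kato}
$u\in C(I,L^1(D))$ if and only if \eqref{C2} holds.
\end{lemma}
\begin{proof}
For each $x\in D$ the function $u(\cdot,x)$ is continuous and nonnegative. By Scheff\'e's lemma, $u\in C(I,L^1(D))$ if and only if $F$ is finite and continuous.

Fix a compact interval $K\subset I$ and $t_0<\min K$ with $F(t_0)<\infty$. For $0<h<\min K-t_0$, let $F_h$ be the right-hand side of \eqref{eq:mass} with $\theta(r,z)$ replaced by $\theta(r,z)\min\{1,(2r/h-1)_+\}$. The new kernel is continuous in $r$, vanishes for $r\le h/2$, and is bounded by $C/h$. So $F_h$ is finite and continuous on $K$. Moreover,
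\[
F_h\uparrow F\ \text{ as }h\downarrow0,\qquad F_h+\cK_{h/2}\le F\le F_h+\cK_h.
\]
If \eqref{C2} holds, then $F$ is a uniform limit of continuous functions on $K$. If $F$ is finite and continuous, then $F_h\to F$ uniformly on $K$ by Dini's theorem, which gives \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:equiv}, (a) is equivalent to $u\in C(I,\cL)$. By Lemma~\ref{lem:kato}, this is equivalent to (b). Clearly (a) implies (c) and (d).

Now assume \eqref{C1}, fix $x\in D$ and $0<\eps<1\wedge\delta(x)$, and put
\begin{equation}\label{eq:n}
n(t)=\int_Du(t,y)\nu_\eps(x-y)\,dy,\qquad t\in(\eps,T).
\end{equation}
The weight $\nu_\eps(x-\cdot)$ is bounded, and it is bounded below on $D$ outside the compact set $\overline{B(x,\eps)}\subset D$. So if $n$ is finite and continuous, then $u\in C((\eps,T),L^1(D))$ by Scheff\'e's lemma. Since $\eps$ is arbitrarily small, it remains to show that $n$ is finite and continuous under (c) or (d).

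Under (c), observe that $\La u(t,x)$ is the sum of $n(t)$ and
\[
\mathrm{p.v.}\!\int(u(t,x+y)-u(t,x))b(y)\nu(y)\,dy-u(t,x)\int\nu_\eps+\int_{D^c}g(t,z)\nu(x-z)\,dz.
\]
This expression is continuous in $t$ by Theorem~\ref{th:equiv} and \eqref{C1}. Hence $n$ is finite and continuous.

Under (d), formula \eqref{eq:dt} shows that $n$ agrees almost everywhere with a continuous function $\tilde n$. By Fatou's lemma $n$ is lower semicontinuous, so $n\le\tilde n$ everywhere. In particular $F$ is finite on $(\eps,T)$. Fix $t$, and take $t_0\in(\eps\vee(t-1),t)$ in \eqref{eq:mass}. For $t_0\le s<t$ and small $h$, \eqref{eq:scaling} gives
\[
\frac1h\int_{(t-h)\vee s}^t\theta(t'-s,z)\,dt'\lesssim\frac{\theta(t-s,z)}h\int_{(t-h)\vee s}^t\Big(\frac{t-s}{t'-s}\Big)^\gamma dt'\lesssim\theta(t-s,z).
\]
For the last bound, consider $h\le(t-s)/2$ and $h>(t-s)/2$ separately. By dominated convergence, $h^{-1}\int_{t-h}^tF\to F(t)$. The averages $h^{-1}\int_{t-h}^tu(t')\,dt'$ converge to $u(t)$ pointwise in $D$, hence in $L^1(D)$ by Scheff\'e's lemma. Therefore $n(t)=\lim_{h\to0^+}h^{-1}\int_{t-h}^tn=\tilde n(t)$.
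\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) By Lemma~\ref{lem:comp}, \eqref{C1} holds and $\sigma=\sigma_s(dz)\,ds$, where $s\mapsto\sigma_s$ is locally Dini continuous in total variation. Let $\omega$ be its modulus near a compact $K\subset I$. Since $\theta(r,z)\lesssim1/r$,
\[
\cK_h(t)\le\int_{D^c}\int_0^h\theta(r,z)\,dr\,\sigma_t(dz)+C\int_0^h\frac{\omega(r)}r\,dr.
\]
By \eqref{eq:theta}, the first term is continuous in $t$ and decreases to $0$ as $h\downarrow0$. By Dini's theorem it does so uniformly on $K$. This proves \eqref{C2}.

(2) Let $B_j$ be the ball with center $(1/j,0,\dots,0)$ and radius $r_j=2^{-j/\alpha}$. Let $D=\bigcup_{j\ge j_0}B_j$, where $j_0$ is so large that $r_j\le j^{-2}/8$ for $j\ge j_0$. Then $\dist(B_i,B_j)\ge i^{-2}/4$ for $i\ne j$. So for $v\in B_j$,
\[
\int_{D\setminus B_j}\nu(v-y)\,dy\lesssim\sum_ir_i^d\,i^{2(d+\alpha)}<\infty,
\]
uniformly in $j$. By \eqref{eq:LS} and the strong Markov property, for $y\in B_j$,
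\[
S_1(y)\le s_D(y)\le s_{B_j}(y)+\|s_D\|_\infty\mP^y(X_{\tau_{B_j}}\in D)\lesssim s_{B_j}(y).
\]
Lemma~\ref{lem:comp} for the unit ball and scaling give $S_{2^{-j}}(y)\ge\mP^y(\tau_{B_j}>r_j^\alpha)\gtrsim2^js_{B_j}(y)$. Pick $Q_j\in\partial B_j$. It is accessible because $s_D\ge s_{B_j}$. By Lemma~\ref{lem:eta},
\[
\theta(r,Q_j)\gtrsim2^j,\qquad 0<r\le2^{-j},
\]
uniformly in $j$.

Fix $t_*\in I$, let $J_j=(t_*-2^{-j},t_*-2^{-j-1})$, and let $\epsilon_Q$ denote the unit mass at $Q$. Put
\[
\mu_s=\sum_j\omega\big(\dist(s,\R\setminus J_j)\big)\,\epsilon_{Q_j},
\]
where the sum is over $j\ge j_0$ with $2^{-j}<t_*$. Since $\omega$ is nondecreasing and subadditive, $\|\mu_s-\mu_t\|\le2\omega(|s-t|)$. Let $u$ be the caloric function with $g=0$ and $\mu=\mu_s(dz)\,ds$ given by Theorem~\ref{th:repr}. Integrating in \eqref{eq:mass} over the middle halves of the intervals $J_j$, we get
\[
F(t_*)\gtrsim\sum_{j\text{ large}}2^j\,2^{-j-2}\,\omega(2^{-j-3})=\infty.
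\]
For any $x\in D$ and small $\eps$, the function $n$ in \eqref{eq:n} is lower semicontinuous and $n(t_*)=\infty$. So $n(t)\to\infty$ as $t\to t_*$. By \eqref{eq:dt}, $(u(t,x)-u(t_*,x))/(t-t_*)\to+\infty$.

(3) By \eqref{eq:scaling} with $t=1$, we have $\theta(r,z)\lesssim r^{-\gamma}$ for $r\le1$. A dyadic decomposition gives $\cK_h(t)\lesssim\sum_{j\ge0}(2^{-j}h)^{\beta-\gamma}\lesssim h^{\beta-\gamma}$, locally uniformly in $t$. For a density in $L^p_\loc$, H\"older's inequality gives $\beta=1-1/p$.

(4) In a bounded $C^{1,1}$ set, $s_D\approx\delta^{\alpha/2}$ in $D$, and $P_D(x_0,z)\approx\delta(z)^{-\alpha/2}$ for $z\in D^c$ with $0<\delta(z)\le1$, see \cite{CS,CKS}. Since $\delta(A_r(z))\approx r$, \eqref{eq:sharp} becomes
\[
\theta(t,z)\approx(t+\delta(z)^\alpha)^{-1/2},\qquad t\le1,\ \delta(z)\le1.
\]
Where $\delta>1$ we have $\theta\approx1$ and $\rho\approx1\wedge\nu$. Under \eqref{C1} this region contributes $O(h)$ to $\cK_h$. The criterion now follows from Theorem~\ref{th:main}.

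Suppose that the time marginal of $\sigma$ has density $f$. Let $f^*$ be the decreasing rearrangement of its restriction to a compact neighborhood of $K$. For $t\in K$ and small $h$, the Hardy--Littlewood inequality gives $\cK_h(t)\lesssim\int_0^hr^{-1/2}f^*(r)\,dr$. This tends to $0$ if $f\in L^{2,1}_\loc(I)$.

Finally, fix $Q\in\partial D$ and $t_*\in I$, and take $g=0$ and $\mu=f(s)\,ds\,\epsilon_Q$. Here $f(s)=(t_*-s)^{-1/2}|\log(t_*-s)|^{-1}$ in a short interval to the left of $t_*$, and $f=0$ elsewhere. Then $f\in L^{2,q}(I)$ for every $q>1$, but $\cK_h(t_*)=\infty$ for all small $h$. The corresponding caloric function is not classical.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABR} G.~Armstrong, K.~Bogdan, and A.~Rutkowski. Caloric functions and boundary regularity for the fractional Laplacian in Lipschitz open sets. \emph{Math. Ann.}, 391:1199--1252, 2025.
\bibitem{B} K.~Bogdan. The boundary Harnack principle for the fractional Laplacian. \emph{Studia Math.}, 123:43--80, 1997.
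\bibitem{BGR} K.~Bogdan, T.~Grzywny, and M.~Ryznar. Heat kernel estimates for the fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.}, 38:1901--1923, 2010.
\bibitem{BKK} K.~Bogdan, T.~Kulczycki, and M.~Kwa\'snicki. Estimates and structure of $\alpha$-harmonic functions. \emph{Probab. Theory Related Fields}, 140:345--381, 2008. Numbering as in arXiv:math/0607561.
\bibitem{BRSW} K.~Bogdan, J.~Rosi\'nski, G.~Serafin, and \L.~Wojciechowski. L\'evy systems and moment formulas for mixed Poisson integrals. In \emph{Stochastic analysis and related topics}, Progr. Probab. 72, pages 139--164. Birkh\"auser, 2017.
\bibitem{BLS} V.~B\"ogelein, N.~Liao, and C.~Stanko. $C^1$-estimates in nonlocal parabolic problems. arXiv:2611.03122, 2026.
\bibitem{CGV} H.~Chan, D.~G\'omez-Castro, and J.~L. V\'azquez. Singular solutions for fractional parabolic boundary value problems. \emph{RACSAM}, 116:Paper No. 159, 2022.
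\bibitem{CK} H.~Chang-Lara and D.~Kriventsov. Further time regularity for nonlocal, fully nonlinear parabolic equations. \emph{Comm. Pure Appl. Math.}, 70:950--977, 2017.
\bibitem{CKS} Z.-Q. Chen, P.~Kim, and R.~Song. Heat kernel estimates for the Dirichlet fractional Laplacian. \emph{J. Eur. Math. Soc.}, 12:1307--1329, 2010.
\bibitem{CS} Z.-Q. Chen and R.~Song. Estimates on Green functions and Poisson kernels for symmetric stable processes. \emph{Math. Ann.}, 312:465--501, 1998.
\bibitem{CZ} K.~L. Chung and Z.~Zhao. \emph{From Brownian motion to Schr\"odinger's equation}. Springer, 1995.
\bibitem{DSVV} S.~Dipierro, O.~Savin, E.~Valdinoci, and R.~Villa. Solutions of the space-fractional heat equation with polynomial growth: Liouville theorems and Schauder estimates. arXiv:2611.03840, 2026.
\bibitem{GJS} D.~Giovagnoli, D.~Jesus, and L.~Silvestre. H\"older gradient estimates for fractional $p$-caloric functions. arXiv:2609.20097, 2026.
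\bibitem{MM} P.~J. Mendez-Hernandez and M.~Murata. Semismall perturbations, semi-intrinsic ultracontractivity, and integral representations of nonnegative solutions for parabolic equations. \emph{J. Funct. Anal.}, 257:1799--1827, 2009.
\bibitem{M} M.~Murata. Integral representations of nonnegative solutions for parabolic equations and elliptic Martin boundaries. \emph{J. Funct. Anal.}, 245:177--212, 2007.
\bibitem{R} A.~Rutkowski. Equivalence of definitions of fractional caloric functions. arXiv:2410.16188, 2024.
\bibitem{SW} P.~Svinger and M.~Weidner. Dirichlet heat kernel estimates for parabolic nonlocal equations. arXiv:2512.01919, 2025.
\end{thebibliography}
\end{document}
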